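# An elementary computation of the nef cones of nested Hilbert schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryan and Yang determined the nef cones of the nested Hilbert scheme $X^{[n+1,n]}$ and of the universal family when $X$ is the plane, a Hirzebruch surface, or a K3 surface of Picard rank one. We give one short proof for all these cases. It assumes nothing about the nef cone of $X^{[n]}$. In particular, Bridgeland stability, on which the K3 case has depended, is replaced by Riemann–Roch and an induction on rank.

## 1. The theorem

We work over $\mathbf C$. For a line bundle $L$ on a smooth projective surface $X$, let $L^{[m]}$ be the vector bundle on the Hilbert scheme $X^{[m]}$ with fibres $H^0(L|_\xi)$. Let $L[m]$ be the divisor class induced by $L$ through the symmetric product; we extend this notation linearly in $L$. Let $\delta_m$ be half the class of the divisor of nonreduced subschemes, so $\delta_1=0$.

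The nested Hilbert scheme $Y=X^{[n+1,n]}$ parametrizes pairs $\eta\supset\xi$ of subschemes of lengths $n+1$ and $n$. It has three natural morphisms
$$a:Y\to X^{[n+1]},\qquad b:Y\to X^{[n]},\qquad r:Y\to X,$$
sending a pair to $\eta$, to $\xi$, and to the point supporting $I_\xi/I_\eta$. The universal family is $X^{[n+1,1]}=\{(\eta,x):x\in\eta\}$, with projections $a'$ to $X^{[n+1]}$ and $r'$ to $X$.

We consider the following surfaces. On $\mathbf F_e$, where $e\ge0$, let $F$ be a fibre and $E$ a section with $E^2=-e$.

| $X$ | $g$ | nef basis $H_i$ | curves $C_j$ | $A$ |
|---|---|---|---|---|
| $\mathbf P^2$ | $0$ | $H=\mathcal O(1)$ | a line | $H$ |
| $\mathbf F_e$ | $0$ | $E+eF,\ F$ | $F,\ E$ | $E+(e+1)F$ |
| K3, $\operatorname{Pic}X=\mathbf ZH$, $H$ ample | $\frac12H^2+1$ | $H$ | a rational curve of class $H$ | $H/(2g-2)$ |

In each case the $C_j$ are integral rational curves of arithmetic genus $g$, the matrix $(H_i\cdot C_j)$ is diagonal with positive diagonal entries, and $A\cdot C_j=1$. Put
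$$D_m=(m-1+g)A[m]-\delta_m .$$

**Theorem.** *Let $X$ be one of these surfaces and let $n\ge\max(1,g)$.*

1. *The nef cone of $X^{[n+1,n]}$ is the simplicial cone spanned by*
$$b^*H_i[n],\qquad r^*H_i,\qquad a^*D_{n+1},\qquad b^*D_n. \tag{1}$$
*If $n=1$, the last class is zero and is omitted.*

2. *The nef cone of $X^{[n+1,1]}$ is the simplicial cone spanned by*
$$a'^*H_i[n+1]-r'^*H_i,\qquad r'^*H_i,\qquad a'^*D_{n+1}.$$

### Previous work

This is Theorem B of Ryan and Yang [RY], with all the cases detailed in their Sections 5 and 6. For K3 surfaces they state part 1 for $g>2$ and $n\ge g+1$. The range $n\ge g$ appears, for very general K3 surfaces, in Baltes's account of their result [Ba]. Dutta, Edwards and Raha [DER] treat some K3 surfaces of Picard rank two. Yoon [Yo] gives a numerical criterion that recovers the Ryan–Yang cones and also applies to del Pezzo surfaces.

Both [RY] and [Yo] rest on four inputs.

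- **The nef cone of $X^{[m]}$.** For the rational surfaces this comes from [LQZ, BC]. For K3 surfaces it is due to Bayer and Macrì [BM, Proposition 10.3], whose proof uses stability conditions on the derived category, their Positivity Lemma, and wall-crossing. See also [BHL+].
- **The Picard group of $Y$.** It is computed in [RY] from the Ellingsrud–Strømme description of $Y$ as a blow-up and their codimension estimates for a stratification [ES].
- **The Picard group of the universal family**, a separate theorem of Fogarty.
- **Nodal rational curves** in $|H|$ on a K3 surface, available on general K3 surfaces by [Ch].

### What is new

The contribution of this paper is the proof. We keep the usual plan, followed in [RY], of exhibiting nef classes and dual curves, but we quote none of the four inputs above.

- The classes (1) span $N^1(Y)$ simply because the fibres of $(b,r)$ are projective spaces (§2).
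- All intersection numbers that we need come from one Euler characteristic, in which the singularities of $C_j$ play no role. The cone of the universal family is then read off as a face of the cone of $Y$ (§3).
- The nefness of $D_m$ is proved directly (§4). To my knowledge, the K3 argument is the first that avoids stability conditions.

A reader willing to quote the nefness of $D_m$, as the earlier proofs do, needs only §§2–3.

### Background

Besides textbook material we use two classical theorems, both also used in [RY].

**(F)** (Fogarty [Fo].) The scheme $X^{[m]}$ is smooth, irreducible and projective. If $H^1(\mathcal O_X)=0$ and $m\ge2$, then $\operatorname{Pic}X^{[m]}=\operatorname{Pic}X\oplus\mathbf Z\delta_m$, where $\operatorname{Pic}X$ is embedded by $L\mapsto L[m]$.

**(R)** (Bogomolov–Mumford; see [MM, Appendix].) On a polarized K3 surface $(X,H)$, some member of $|H|$ is a sum of rational curves.

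If $\operatorname{Pic}X=\mathbf ZH$, every member of $|H|$ is integral, so (R) supplies the curve in the table.

We also use the standard identities
$$c_1(L^{[m]})=L[m]-\delta_m,\qquad a^*L[n+1]=b^*L[n]+r^*L,\qquad L[m]\cdot T=L\cdot p_*[Z]. \tag{2}$$
In the last one, $T$ is a smooth projective curve mapping to $X^{[m]}$, the subscheme $Z\subset T\times X$ is the corresponding family, and $p:T\times X\to X$ is the projection.

## 2. The classes span

**Lemma 1.** *The classes (1) span $N^1(Y)_{\mathbf R}$.*

*Proof.* Let $P=X^{[n]}\times X$ and $\phi=(b,r):Y\to P$. The universal subscheme $\mathcal Z\subset P$ is connected. Indeed, it is finite and flat over $X^{[n]}$, so each connected component surjects onto $X^{[n]}$, and some fibre has only one point.

Let $\mathcal L$ be the kernel of $a^*\mathcal O^{[n+1]}\to b^*\mathcal O^{[n]}$. It is a line bundle with fibres $I_\xi/I_\eta$ and class $b^*\delta_n-a^*\delta_{n+1}$.

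The fibre $\phi^{-1}(\xi,x)$ is the projective space of one-dimensional quotients of $I_\xi/\mathfrak m_xI_\xi$, and $\mathcal L$ restricts to $\mathcal O(1)$ on it. This space has positive dimension exactly when $I_\xi$ is not principal at $x$, that is, when $(\xi,x)\in\mathcal Z$. By proper base change in the classical topology, $\phi_*\mathbf Z=\mathbf Z$ and $R^1\phi_*\mathbf Z=0$, and $R^2\phi_*\mathbf Z$ is the constant sheaf on $\mathcal Z$ generated by $c_1(\mathcal L)$. The Leray spectral sequence gives an exact sequence
$$H^2(P,\mathbf Z)\xrightarrow{\ \phi^*\ }H^2(Y,\mathbf Z)\longrightarrow H^0(P,R^2\phi_*\mathbf Z)=\mathbf Z\,c_1(\mathcal L).$$

So every line bundle on $Y$, after twisting by a power of $\mathcal L$, has first Chern class $\phi^*\alpha$ for some $\alpha$. The closure $Y_0$ of $\phi^{-1}(P\setminus\mathcal Z)$ maps birationally onto $P$. Hence $\alpha$ is Poincaré dual to $\phi_*(\phi^*\alpha\cap[Y_0])$, and is therefore the class of a divisor.

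Since $H^1(\mathcal O_X)=0$, we have $\operatorname{Pic}P=\operatorname{Pic}X^{[n]}\oplus\operatorname{Pic}X$ [Ha, Exercise III.12.6]. By (F), the classes $b^*H_i[n]$, $r^*H_i$, $b^*\delta_n$ and $a^*\delta_{n+1}$ span $N^1(Y)_{\mathbf R}$. By (2), the classes (1) have the same span. ∎

## 3. Proof of the theorem

The following proposition is proved in §4, independently of this section.

**Proposition 2.** *The class $D_m$ is nef for every $m\ge1$.*

The classes $H_i[n]$ are nef by (2), so all the classes (1) are nef. We now construct curves dual to them.

### Pencils

Let $C=C_j$, and let $J$ be a torsion-free sheaf of rank one on $C$ with $\chi(J)=1-g-m$. Every nonzero map $J\to\mathcal O_C$ is injective, and its image is the ideal of a subscheme of length $m$. A two-dimensional space of such maps therefore gives a flat family $Z$ over $T=\mathbf P^1$, with
$$0\to\mathcal O_T(-1)\boxtimes J\to\mathcal O_{T\times C}\to\mathcal O_Z\to0.$$
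Call the resulting map $T\to X^{[m]}$ a *pencil on $C$*.

Since $\chi(\mathcal O_T(-1))=0$, every line bundle $L$ on $X$ satisfies
$$\deg_T L^{[m]}+m=\chi(p^*L|_Z)=\chi(L|_C)=L\cdot C+1-g.$$
By (2), this says that $\delta_m\cdot T=m-1+g$ and $L[m]\cdot T=L\cdot C$. Thus every pencil on $C_j$ satisfies
$$H_i[m]\cdot T=H_i\cdot C_j,\qquad D_m\cdot T=0. \tag{3}$$

### Dual curves

For each class in (1) we give a curve in $Y$ on which that class is positive and all the others vanish.

**The class $b^*H_j[n]$.** Fix a smooth point $q$ of $C=C_j$. The line bundle $\omega_C((n+2-2g)q)$ has degree $n$ and at least two independent sections. This is clear if $g=0$. If $g\ge2$, it holds because the bundle contains $\omega_C(-(g-2)q)$ and $h^0(\omega_C)=g$.

Let $\xi$ move in a pencil of divisors of this bundle, and put $\eta=\xi+q$. Then $r$ is constant, and both $\xi$ and $\eta$ move in pencils on $C$. Now apply (3).

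**The class $r^*H_j$.** Let $\nu:\mathbf P^1\to C=C_j$ be the normalization, and let $J=\nu_*\mathcal O(-n-g)$, so that $\chi(J)=1-g-n$. The sheaf $\omega_C$ is invertible of degree $2g-2$. Since $n\ge g$, Serre duality gives
$$\operatorname{Hom}(J,\mathcal O_C)^*=H^1(C,J\otimes\omega_C)=H^1(\mathbf P^1,\mathcal O(g-n-2))\ne0.$$
So we may regard $J$ as the ideal of a fixed subscheme $\xi\subset C$ of length $n$.

Multiplication by a linear form vanishing at $t\in\mathbf P^1$ gives a map
$$\nu_*\mathcal O(-n-g-1)\to J\subset\mathcal O_C .$$
These maps define a pencil of subschemes $\eta_t\supset\xi$ with $r(\eta_t,\xi)=\nu(t)$. On this curve $b$ is constant, $r^*H_i$ has degree $H_i\cdot C_j$, and $a^*D_{n+1}$ vanishes by (3).

**The class $a^*D_{n+1}$.** Take a line in a positive-dimensional fibre of $(b,r)$. All the other classes vanish on it. By Lemma 1, an ample class is a combination of the classes (1), so $a^*D_{n+1}$ cannot vanish on it too. Being nef, it is positive.

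**The class $b^*D_n$, for $n\ge2$.** Fix $\eta$ consisting of the fat point $V(\mathfrak m_x^2)$ and $n-2$ other points. Let $\xi$ consist of the same $n-2$ points and a varying length two subscheme of the fat point. Then $a$ and $r$ are constant, so by (2) all the other classes vanish. As in the previous case, $b^*D_n$ is positive.

### Conclusion

The classes (1) are nef and span $N^1(Y)_{\mathbf R}$. The dual curves show that they are linearly independent, and that every nef class has nonnegative coordinates in this basis. This proves part 1.

For part 2, consider $\psi=(a,r):Y\to X^{[n+1,1]}$. It is surjective, because each local ring $\mathcal O_{\eta,x}$ has an ideal of length one. Hence $\psi^*$ is injective on $N^1$, and a class is nef if and only if its pullback is nef.

By (2), the classes in part 2 pull back to $b^*H_i[n]$, $r^*H_i$ and $a^*D_{n+1}$. If $n\ge2$, then $\psi$ contracts the curve dual to the remaining class $b^*D_n$, so that class has coefficient zero in every pullback. Part 2 now follows from part 1. ∎

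## 4. Proof of Proposition 2

### Rational surfaces

This case is classical; compare [LQZ, BC]. The divisor $A$ is very ample [Ha, V.2.18]. Embed $X$ by $A$ and, given $\xi\in X^{[m]}$, choose an affine chart of projective space containing $\xi$. The images in $\mathcal O_\xi$ of the polynomials of degree at most $0,1,2,\dots$ increase strictly until they fill $\mathcal O_\xi$. So degree $m-1$ suffices. Thus $((m-1)A)^{[m]}$ is globally generated, and its determinant $D_m$ is nef.

### K3 surfaces

Given a curve in $X^{[m]}$, we twist the corresponding family of ideals by a very positive line bundle on the curve and push it forward to $X$. This device underlies the Positivity Lemma of [BM], which builds on [AP]. Here it produces an ordinary kernel sheaf, as in Lazarsfeld's construction [La], whose Euler characteristic can be bounded directly.

For a coherent sheaf $G$ on $X$, define the integer $d(G)$ by $c_1(G)=d(G)H$. A torsion sheaf has $d\ge0$, with equality only if its support is finite. Riemann–Roch reads
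$$\operatorname{ch}_2(G)=\chi(G)-2\operatorname{rk}G .$$
Call $G$ *nonnegative* if every quotient of $G$ has $d\ge0$. Equivalently, $d(K)\le d(G)$ for every subsheaf $K\subset G$. It suffices to test torsion-free quotients.

**Lemma 3.** *Let $G$ be a nonnegative subsheaf of a finite sum $\bigoplus_i I_{\xi_i}(H)$, where each $\xi_i$ has length $m$. Then*
$$\operatorname{ch}_2(G)\le(g-1-m)\,d(G). \tag{4}$$

*Proof.* We induct on the rank, the case $G=0$ being trivial. Both sides of (4) are additive in exact sequences. So it suffices to find a quotient $Q=G/G'$ of positive rank such that $Q$ satisfies (4) and $G'$ is nonnegative.

*Case 1: every quotient of $G$ of positive rank has $d\ge1$.* Let $Q\neq0$ be the image of $G$ in one of the summands $I_{\xi_i}(H)$. Then $d(Q)=1$, so $Q$ has finite colength in that summand, and
$$\operatorname{ch}_2(Q)\le\operatorname{ch}_2(I_{\xi_i}(H))=g-1-m.$$
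If $K\subset G'$, then $G/K$ has positive rank, so $d(K)\le d(G)-1=d(G')$. Thus $G'$ is nonnegative.

*Case 2: some quotient of positive rank has $d=0$.* Choose such a quotient $Q$ of least rank. Dividing by its torsion preserves $d=0$, because $G$ is nonnegative, so we may take $Q$ torsion-free. Since $d(G')=d(G)$, the kernel $G'$ is nonnegative. It remains to show that $\operatorname{ch}_2(Q)\le0$.

If $Q$ has rank one, it is the ideal of a finite subscheme, and this is clear. Suppose $\operatorname{rk}Q\ge2$. The cokernel of a nonzero map $\mathcal O_X\to Q$, or the image of a nonzero map $Q\to\mathcal O_X$, would be a quotient of $G$ of smaller positive rank with $d\le0$, hence with $d=0$. So neither map exists. By Serre duality $h^0(Q)=h^2(Q)=0$, and therefore $\operatorname{ch}_2(Q)\le\chi(Q)\le0$. ∎

Now let $T$ be a smooth connected projective curve mapping to $X^{[m]}$, with family $Z\subset T\times X$. We must show that $D_m\cdot T\ge0$.

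Let $M$ be a high power of an ample line bundle on $T$, and put $V=H^0(T,M)$. By relative Serre vanishing, the twists of $I_Z$, $\mathcal O_{T\times X}$ and $\mathcal O_Z$ by $M\boxtimes H$ have no higher direct images under $p$. Pushing forward gives an exact sequence
$$0\to G\to V\otimes H\to p_*\big((M\boxtimes H)|_Z\big)\to0. \tag{5}$$
Choose finitely many points $t_i\in T$ such that no nonzero element of $V$ vanishes at all of them. Evaluation at these points embeds $G$ in $\bigoplus_i I_{Z_{t_i}}(H)$.

**Lemma 4.** *If $M$ is a sufficiently high power, then $G$ is nonnegative.*

*Proof.* We restrict to a curve $\Gamma\subset X$ chosen independently of $M$. Take $k$ with $kH$ very ample and $kH^2\ge m$, and let $\Gamma\in|kH|$ be general. By Bertini, $\Gamma$ is smooth and connected, and $T\times\Gamma$ meets the curve $Z_{\rm red}$ transversally, in finitely many smooth points. Put $W=Z\cap(T\times\Gamma)$. Being flat over $T$, the curve $Z$ has no embedded points, so $W$ is a Cartier divisor on $Z$.

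At a point $w\in W$, the length of $W$ equals the multiplicity of the component of $Z$ through $w$. The length at $w$ of the fibre of $Z\to T$ is at least this multiplicity. (Both statements follow from [Fu, Lemma 1.7.2].) Hence the union $W^t$ of the connected components of $W$ lying over a point $t\in T$ has length at most $m$. It follows that
$$W^t\subset(mt)\times\Delta_t,$$
where $\Delta_t=p_*[W^t]$ is an effective divisor on $\Gamma$ of degree at most $m$.

Fix a nonempty finite set $S\subset T$ containing the image of $W$. For $t\in S$, let $V_t\subset V$ consist of the sections vanishing to order at least $m$ at every point of $S\setminus\{t\}$. For $M$ sufficiently high, the restriction $V\to H^0(M|_{mS})$ is surjective, and so $\sum_tV_t=V$.

Since $W$ is Cartier on $Z$, the sequence (5) stays exact on $\Gamma$. Since $Z\to X$ is finite over a neighbourhood of $\Gamma$, it identifies $G|_\Gamma$ with the sheaf of sections of $V\otimes H|_\Gamma$ that vanish on $W$. This sheaf contains $V_t\otimes H|_\Gamma(-\Delta_t)$, because the second factor vanishes on $W^t$ and the first vanishes on the rest of $W$. We obtain a generically surjective map
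$$\bigoplus_{t\in S}V_t\otimes H|_\Gamma(-\Delta_t)\longrightarrow G|_\Gamma .$$

The source is a sum of line bundles of degree at least $kH^2-m\ge0$. Taking determinants shows that every locally free quotient of $G|_\Gamma$ has nonnegative degree, and hence so does every quotient. For a torsion-free quotient $Q$ of $G$, we conclude that $d(Q)\,kH^2=\deg(Q|_\Gamma)\ge0$. ∎

To finish, write $p_*[Z]=cH$ and $v=\dim V=\chi(M)$. Riemann–Roch on $T$ and (2) show that the last term of (5) has Euler characteristic
$$\chi\big(T,\,M\otimes H^{[m]}|_T\big)=mv+(2g-2)c-\delta_m\cdot T .$$
Its first Chern class is $cH$. Since $\chi(H)=g+1$, the sequence (5) gives
$$\operatorname{rk}G=v,\qquad d(G)=v-c,\qquad \operatorname{ch}_2(G)=(g-1-m)v-(2g-2)c+\delta_m\cdot T.$$
By Lemmas 3 and 4, $\operatorname{ch}_2(G)\le(g-1-m)(v-c)$. The terms in $v$ cancel, leaving
$$\delta_m\cdot T\le(m-1+g)\,c .$$
As $A[m]\cdot T=c$, this is exactly $D_m\cdot T\ge0$. This proves Proposition 2 and completes the proof of the theorem. ∎

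## References

[AP] D. Abramovich and A. Polishchuk, *Sheaves of t-structures and valuative criteria for stable complexes*, J. Reine Angew. Math. 590 (2006).

[Ba] J. Baltes, *Hilbert schemes and Seshadri constants*, arXiv:2409.09694.

[BM] A. Bayer and E. Macrì, *Projectivity and birational geometry of Bridgeland moduli spaces*, J. Amer. Math. Soc. 27 (2014).

[BC] A. Bertram and I. Coskun, *The birational geometry of the Hilbert scheme of points on surfaces*, in Birational Geometry, Rational Curves, and Arithmetic, Springer, 2013.

[BHL+] B. Bolognese, J. Huizenga, Y. Lin, E. Riedl, B. Schmidt, M. Woolf and X. Zhao, *Nef cones of Hilbert schemes of points on surfaces*, Algebra Number Theory 10 (2016).

[Ch] X. Chen, *Rational curves on K3 surfaces*, J. Algebraic Geom. 8 (1999).

[DER] U. Dutta, S. Edwards and N. Raha, *Nef cones of Hilbert schemes of points on some K3 surfaces*, arXiv:2509.10724.

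[ES] G. Ellingsrud and S. A. Strømme, *An intersection number for the punctual Hilbert scheme of a surface*, Trans. Amer. Math. Soc. 350 (1998).

[Fo] J. Fogarty, *Algebraic families on an algebraic surface*, I and II, Amer. J. Math. 90 (1968) and 95 (1973).

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[La] R. Lazarsfeld, *Brill–Noether–Petri without degenerations*, J. Differential Geom. 23 (1986).

[LQZ] W.-P. Li, Z. Qin and Q. Zhang, *Curves in the Hilbert schemes of points on surfaces*, Contemp. Math. 322 (2003).

[MM] S. Mori and S. Mukai, *The uniruledness of the moduli space of curves of genus 11*, in Lecture Notes in Math. 1016, Springer, 1983.

[RY] T. Ryan and R. Yang, *Nef cones of nested Hilbert schemes of points on surfaces*, arXiv:1708.00903.

[Yo] C. Yoon, *Nef cone decompositions for nested Hilbert schemes of points on surfaces*, arXiv:2608.26922.
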